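\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}: }

\begin{document}

\title{Excluded minors for non-even regular oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular oriented matroid is {\em non-even} if some set of elements has odd intersection with every directed circuit. Seymour and Thomassen [Characterization of even directed graphs, J. Combin. Theory Ser. B 42 (1987) 36--45] determined the obstructions to this property in the graphic case. Heuer, Steiner and Wiederrecht [Even circuits in oriented matroids, Combin. Theory 2(1) (2022) \#3] determined them in the cographic case, where they are the bond matroids of the one-way complete bipartite digraphs $\vec K_{m,n}$ with $m,n\ge 2$ and $m+n$ odd. They conjectured that regular oriented matroids have no further obstructions.

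We prove this conjecture. More generally, we show that the minors of the form $M^*(\vec K_{m,n})$ generate all integer linear relations among the directed circuits of a regular oriented matroid. Both earlier theorems follow, as do their analogues for every modulus. We also show that regularity cannot be dropped.
\end{abstract}

\section{Introduction}

All matroids and digraphs below are finite. Terms that are not defined here can be found in \cite{BLSWZ}.

Let $A$ be a totally unimodular matrix whose columns are indexed by a set $E$. It defines a {\em regular oriented matroid} $M$ on $E$, and every orientation of a regular matroid arises in this way. The {\em signed circuits} of $M$ are the nonzero vectors of minimal support in the kernel of $A$, scaled to have entries in $\{0,1,-1\}$. The {\em signed cocircuits} are obtained in the same way from the row space of $A$. A {\em directed circuit} is a signed circuit with no negative entry. We identify a $0/1$ vector with its support, and we write $L(M)=\{u\in\Z^E: Au=0\}$.

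For $e\in E$, the lattice of the deletion $M\backslash e$ comes from the vectors of $L(M)$ that vanish at $e$, and the lattice of the contraction $M/e$ comes from all vectors of $L(M)$. In both cases the coordinate $e$ is dropped. The element $e$ is {\em butterfly-contractible} if it is the only negative entry of some signed cocircuit. A {\em generalized butterfly minor} ({\em GB-minor} for short) of $M$ is obtained by a sequence of deletions of elements and contractions of butterfly-contractible elements \cite{HSW}.

For $m,n\ge 2$, let $\vec K_{m,n}$ be the complete bipartite graph with all edges directed from the class of size $m$ to the class of size $n$. We denote its oriented bond matroid $M^*(\vec K_{m,n})$ by $N_{m,n}$. Thus $N_{m,n}$ has ground set $[m]\times[n]$, and $L(N_{m,n})$ consists of the integer matrices of the form $(\alpha_i+\beta_j)$. Its directed circuits are the rows $r_1,\dots,r_m$ and the columns $s_1,\dots,s_n$, and they satisfy
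\begin{equation}\label{eq:rel}
r_1+\dots+r_m=s_1+\dots+s_n.
\end{equation}
By planar duality, $N_{2,k}$ is the graphic oriented matroid of the bidirected cycle of length $k$.

We call $M$ {\em non-even} if there is a set $J\subseteq E$ such that $|J\cap c|$ is odd for every directed circuit $c$. For digraphs, this property is central to the even directed cycle problem and to P\'olya's permanent problem, which were solved by Robertson, Seymour and Thomas \cite{RST} and by McCuaig \cite{McC}. Its obstructions were found by Seymour and Thomassen. Their theorem is the directed counterpart of Little's characterization of Pfaffian bipartite graphs \cite{Little}, and we state it in the language of \cite{HSW}.

\begin{thm}[\cite{ST}]\label{thm:ST}
A graphic oriented matroid is non-even if and only if it has no GB-minor isomorphic to $N_{2,k}$ with $k\ge 3$ odd.
\end{thm}

Heuer, Steiner and Wiederrecht introduced non-even oriented matroids, and showed that recognizing them is polynomially equivalent to detecting an even directed circuit in a regular oriented matroid. They found that the cographic case needs a longer list.

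\begin{thm}[\cite{HSW}]\label{thm:HSW}
A cographic oriented matroid is non-even if and only if it has no GB-minor isomorphic to $N_{m,n}$ with $m,n\ge 2$ and $m+n$ odd.
\end{thm}

At the end of \cite{HSW} they conjectured that the same list works for all regular oriented matroids. We prove that it does.

\begin{thm}\label{thm:conj}
A regular oriented matroid is non-even if and only if it has no GB-minor isomorphic to $N_{m,n}$ with $m,n\ge 2$ and $m+n$ odd.
\end{thm}

Parity plays no special role in the proof. Let $\Gamma$ be an abelian group. A {\em valuation} of $M$ is any map $w$ from the set of directed circuits of $M$ to $\Gamma$. It is {\em linear} if there is a map $\omega:E\to\Gamma$ with $w(c)=\sum_{e\in c}\omega(e)$ for every directed circuit $c$. The directed circuits of a GB-minor of $M$ can be regarded as directed circuits of $M$ (see Lemma \ref{lem:minor}), so $w$ restricts to every GB-minor. Our main result is the following.

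\begin{thm}\label{main}
A valuation $w$ of a regular oriented matroid $M$ is linear if and only if
\[
w(r_1)+\dots+w(r_m)=w(s_1)+\dots+w(s_n)
\]
for every GB-minor of $M$ isomorphic to some $N_{m,n}$ with $m,n\ge2$, where $r_1,\dots,r_m$ and $s_1,\dots,s_n$ are the rows and columns of that minor.
\end{thm}

\begin{cor}\label{cor:main}
Let $M$ be a regular oriented matroid.
\begin{enumerate}
\item[(i)] Every integer linear relation among the directed circuits of $M$ is an integer combination of the relations \eqref{eq:rel} given by the GB-minors of $M$ of the form $N_{m,n}$.
\item[(ii)] Let $\Gamma$ be $\Z/q\Z$, $\Z$ or $\R$. The elements of $M$ can be given weights in $\Gamma$ so that every directed circuit has weight $1$ if and only if $m=n$ holds in $\Gamma$ for every GB-minor of $M$ of the form $N_{m,n}$.
\end{enumerate}
\end{cor}

For digraphs and real weights, part (ii) is a known characterization by subdivided double cycles; see Berger, Carter and Seymour \cite{BCS}.

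The plan of the proof resembles the description of tight cuts in matching covered graphs by Lu and Dong \cite{LD}, which builds on \cite{ELP} and \cite{CFLLZ}. They first contract the barriers lying on one side of a tight cut, and then account for what remains by 2-separations that overlap in single vertices. For us, a cocircuit with one negative element takes the place of a barrier, and a cocircuit with two negative elements takes the place of a 2-separation. In place of a cut that every perfect matching meets once, we study an element that every decomposition of a certain flow covers once. After the cocircuits of the first kind have been removed by contraction, those of the second kind force these tight elements to form a grid. The resemblance is one of outline, and no theorem of \cite{LD} is needed.

\section{Preliminaries}

Throughout this section, $M$ is a regular oriented matroid on $E$. A {\em flow} is a nonnegative vector of $L(M)$. A {\em decomposition} of a flow $y$ is a list of directed circuits, with repetitions allowed, whose sum is $y$. We rely on two classical facts, due to Tutte and to Minty.

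\begin{pro}[\cite{Tutte}]\label{pro:dec}
Every flow has a decomposition.
\end{pro}

It follows that the directed circuits are exactly the nonzero flows that are not the sum of two nonzero flows.

\begin{pro}[\cite{Minty}]\label{pro:minty}
Let $Z\subseteq E$ and $g\in E\setminus Z$. Then either some directed circuit contains $g$ and is disjoint from $Z$, or some signed cocircuit is positive at $g$ and has all its negative entries in $Z$.
\end{pro}

Negating the column $e$ of $A$, and applying Proposition \ref{pro:minty} with $Z=\emptyset$ and $g=e$, we obtain the next statement.

\begin{cor}\label{cor:p}
If $e$ is not butterfly-contractible, then there is a signed circuit $p$ with $p_e=-1$ and $p_g\in\{0,1\}$ for all $g\ne e$.
\end{cor}

The directed circuits of $M\backslash e$ are the directed circuits of $M$ that avoid $e$, so a linear valuation remains linear after a deletion. The following lemma deals with contraction. For non-evenness it appears in \cite{HSW}.

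\begin{lem}\label{lem:minor}
Let $e$ be butterfly-contractible. Dropping the coordinate $e$ is an isomorphism from $L(M)$ to $L(M/e)$, and it gives a bijection between the directed circuits of $M$ and those of $M/e$. A valuation is linear on $M$ if and only if it is linear on $M/e$.
\end{lem}

\begin{proof}
Signed cocircuits are orthogonal to $L(M)$. So there is a set $D\subseteq E\setminus\{e\}$ such that $u_e=\sum_{g\in D}u_g$ for all $u\in L(M)$. Hence dropping $e$ is injective, and $u$ is nonnegative if and only if its image is. The flows of $M$ and $M/e$ therefore correspond, and so do the directed circuits.

Weights on $E\setminus\{e\}$ that realize a valuation on $M/e$ realize it on $M$ if we put $\omega(e)=0$. Conversely, weights that realize it on $M$ realize it on $M/e$ once $\omega(e)$ has been added to the weight of each element of $D$.
\end{proof}

Let $w$ be a valuation of $M$. The {\em weight} of a decomposition is the sum of the values of $w$ on its members. A flow $y$ is {\em consistent} if all its decompositions have the same weight, which we then denote by $\varphi(y)$. If $y$ and $y'$ are flows and $y+y'$ is consistent, then $y$ and $y'$ are consistent and $\varphi(y+y')=\varphi(y)+\varphi(y')$.

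\begin{lem}\label{lem:cons}
The valuation $w$ is linear if and only if every flow is consistent.
\end{lem}

\begin{proof}
If $w$ is realized by $\omega$, then every decomposition of $y$ has weight $\sum_e y_e\,\omega(e)$.

Conversely, suppose that every flow is consistent. Then $\varphi$ is additive, so it extends to a homomorphism on the group $L'$ generated by the flows. Let $z$ be the sum of all directed circuits. If $u\in L(M)$ has its support inside that of $z$, then $u+kz$ is a flow for large $k$. Hence $L'$ consists of all such vectors $u$. It is thus the set of integer points of a linear subspace, and so it is a direct summand of $\Z^E$. Therefore $\varphi$ extends to a homomorphism $\Z^E\to\Gamma$, whose values on the unit vectors are the required weights.
\end{proof}

\section{Tight elements}

Let $w$ be a valuation of a regular oriented matroid $M$. We say that the pair $(M,w)$ is {\em critical} if
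\begin{enumerate}
\item[1)] $w$ is not linear on $M$, but is linear on $M\backslash e$ for every $e\in E$; and
\item[2)] no element of $M$ is butterfly-contractible.
\end{enumerate}

In this section $(M,w)$ is a critical pair. By Lemma \ref{lem:cons} some flow is inconsistent, and we fix an inconsistent flow $x$ for which $\sum_e x_e$ is minimum. By 1), every flow with a zero entry is consistent. So $x_e\ge1$ for all $e\in E$.

Consequently, for each directed circuit $c$ the vector $x-c$ is a flow, and it is consistent by the choice of $x$. Thus $c$ belongs to some decomposition of $x$, and all decompositions of $x$ that contain $c$ have the weight
\[
w(c)+\varphi(x-c).
\]
We call this element of $\Gamma$ the {\em type} of $c$. The members of any one decomposition of $x$ have the same type. There are at least two types, because $x$ is inconsistent. Every element of $E$ lies in a directed circuit of each type, because every decomposition of $x$ covers $E$.

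An element $e$ is {\em tight} if $x_e=1$, that is, if every decomposition of $x$ covers it exactly once. Let $T$ be the set of tight elements, and put $\tau(c)=c\cap T$ for each directed circuit $c$.

\begin{pro}\label{pro:meet}
If $c$ and $c'$ are directed circuits of different types, then $\tau(c)\cap\tau(c')\ne\emptyset$ and $\tau(c)\not\subseteq c'$. In particular, every directed circuit has at least two tight elements.
\end{pro}

\begin{proof}
If $c$ and $c'$ had no common tight element, then $x-c-c'$ would be a flow. Some decomposition of $x$ would then contain both of them, and they would have the same type. This proves the first assertion.

Now take a decomposition of $x$ containing $c'$. It has a second member $c''$, since otherwise $x$ would be a directed circuit and hence consistent. As $c''$ has the type of $c'$, it shares a tight element $e$ with $c$. Since $x_e=1$, we have $e\notin c'$.
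\end{proof}

The next proposition supplies the cocircuits with two negative elements.

\begin{pro}\label{pro:two}
Let $r$ and $s$ be directed circuits of different types, let $e\in\tau(r)\cap\tau(s)$, and let $f\in E\setminus(r\cup s)$. Then some signed cocircuit is negative exactly at $e$ and $f$. Consequently, $p_e+p_f\ge0$ for every $p\in L(M)$ that is nonnegative outside $\{e,f\}$.
\end{pro}

\begin{proof}
Suppose that there is no such cocircuit. Every signed cocircuit has a negative entry, because it is orthogonal to the positive vector $x$. By 2), it has at least two. So no signed cocircuit has all its negative entries in $\{e,f\}$. By Proposition \ref{pro:minty}, each element outside $\{e,f\}$ lies in a directed circuit that avoids $e$ and $f$. Adding up these circuits, we get a flow $z$ that vanishes at $e$ and $f$ and is positive elsewhere.

The vector $r-s$ also vanishes at $e$ and $f$, and its entries are at least $-1$. Hence $z'=z+r-s$ is a flow. We have
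\[
r+z=s+z' \qquad\text{and}\qquad (x-s)+z=(x-r)+z'.
\]
The first of these flows vanishes at $f$. The second vanishes at $e$, because $e$ is tight. So both are consistent, and
\[
w(r)+\varphi(z)=w(s)+\varphi(z'),\qquad
\varphi(x-s)+\varphi(z)=\varphi(x-r)+\varphi(z').
\]
Subtraction gives $w(r)+\varphi(x-r)=w(s)+\varphi(x-s)$. Thus $r$ and $s$ have the same type, a contradiction.

The last assertion follows from the orthogonality of $p$ and the cocircuit.
\end{proof}

We can now describe the set of tight elements completely.

\begin{thm}\label{thm:grid}
There are exactly two types; let $\cR$ and $\cS$ be the corresponding classes of directed circuits. The set $T$ can be identified with a grid $[m]\times[n]$, where $m,n\ge2$, so that the following hold.
\begin{enumerate}
\item[(a)] For every $c\in\cR$ the set $\tau(c)$ is a nonempty union of rows, and for every $c\in\cS$ it is a nonempty union of columns.
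\item[(b)] Every row equals $\tau(c)$ for some $c\in\cR$, and every column equals $\tau(c)$ for some $c\in\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $T$ is nonempty by Proposition \ref{pro:meet}. Let $e\in T$, and let $p$ be the signed circuit that Corollary \ref{cor:p} gives for $e$. Then $y=x-p$ is a flow, with $y_e=2$ and $y_f\le1$ for all $f\in T\setminus\{e\}$. Take a decomposition of $y$, and let $t$ and $t'$ be its two members that contain $e$. Then $\tau(t)\cap\tau(t')=\{e\}$.

Let $c$ be any directed circuit that contains $e$ and whose type differs from that of $t$. We claim that
\begin{equation}\label{eq:inside}
\tau(t')\subseteq c.
\end{equation}
Otherwise, choose $f\in\tau(t')\setminus c$. Then $f\ne e$, and so $f\notin t$. Proposition \ref{pro:two}, applied to $t$ and $c$, gives $p_f\ge-p_e=1$. Hence $y_f=0$, which contradicts $f\in t'$. This proves \eqref{eq:inside}.

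By \eqref{eq:inside} and Proposition \ref{pro:meet}, every such $c$ has the type of $t'$. Recall that there are at least two types, and that each of them is the type of a directed circuit containing $e$. It follows that there are exactly two types, and that $t$ and $t'$ have different types.

Denote by $R_e$ and $S_e$ the sets $\tau(t)$ and $\tau(t')$, named so that $R_e$ comes from the circuit in $\cR$ and $S_e$ from the circuit in $\cS$. Then $R_e\cap S_e=\{e\}$. By \eqref{eq:inside} and the symmetry between $t$ and $t'$,
\begin{equation}\label{eq:least}
R_e\subseteq c \ \text{ if } e\in c\in\cR,
\qquad
S_e\subseteq c \ \text{ if } e\in c\in\cS.
\end{equation}
Moreover, $R_e\cap S_f\ne\emptyset$ for all $e,f\in T$ by Proposition \ref{pro:meet}.

Let $f\in R_e$. Then $R_f\subseteq R_e$ by \eqref{eq:least}. The set $R_f$ meets $S_e$, and it can do so only in $e$. Hence $e\in R_f$, and \eqref{eq:least} yields $R_f=R_e$. So the distinct sets $R_e$ form a partition of $T$, and we call them the rows. In the same way, the distinct sets $S_e$ form a partition of $T$ into columns.

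Each row meets each column. If $e$ is a common element, then they are $R_e$ and $S_e$, so $e$ is their only common element. Thus $T$ is a grid. Its rows and columns have at least two elements by Proposition \ref{pro:meet}. Finally, (b) holds by construction, and (a) follows from \eqref{eq:least}.
\end{proof}

Two examples show how far these statements can go.

\medskip
{\bf Remarks}.
(i) Every grid occurs. In $N_{m,n}$, the vector whose $(i,j)$ entry is $[i\ne i_0]+[j\ne j_0]-1$ is negative only at $(i_0,j_0)$, where $[\,\cdot\,]$ is $1$ for a true statement and $0$ otherwise. So no element is butterfly-contractible. Deleting $(i_0,j_0)$ leaves $m+n-2$ directed circuits, each of which has an element lying in no other one. Every valuation is therefore linear on the deletion. Hence $(N_{m,n},w)$ is critical whenever the rows and the columns have different total values under $w$. In particular, no $N_{m,n}$ is a proper GB-minor of another, and no member of the list in Theorem \ref{thm:conj} is redundant.

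(ii) Regularity is needed, even if all directed circuits are $0/1$ vectors. Let $V$ be the space of real arrays $(\alpha_i+\beta_j+\gamma_k)$ on $[2]\times[2]\times[3]$. Consider the oriented matroid whose circuits are given by the nonzero vectors of minimal support in $V$. Its directed circuits are the seven slices obtained by fixing one coordinate. The ground set is the disjoint union of two slices, and also of three slices. So no set meets every slice in an odd number of elements.

For an element $e$, assign to each element $g$ the number of coordinates in which $g$ differs from $e$, minus one. This array lies in $V$ and is negative only at $e$, so $e$ is not butterfly-contractible. Deleting $e$ leaves four linearly independent directed circuits, and independence persists in further GB-minors. In $N_{m,n}$, however, the number of directed circuits exceeds the dimension of the kernel by exactly one. Since also $\dim V=5$, no GB-minor of this oriented matroid is isomorphic to any $N_{m,n}$. Note that the array above has an entry equal to $2$: it is Corollary \ref{cor:p} that fails here.

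\section{Proof of Theorem \ref{main}}

It remains to rule out elements that are not tight.

\begin{proof}
If $w$ is linear on $M$, then it is linear on every GB-minor, and the required equation follows from \eqref{eq:rel}.

Now assume that $w$ is not linear on $M$. Replace $M$ by a GB-minor with as few elements as possible on which $w$ is not linear. By Lemma \ref{lem:minor}, the pair $(M,w)$ is then critical. We use the flow $x$, the set $T=[m]\times[n]$ and the classes $\cR$ and $\cS$ of Section 3. We will show that $M$ is $N_{m,n}$, and that its rows and its columns have different total values.

\claim{1} Let $f\in E\setminus T$. Then $f$ lies in every member of one of the classes $\cR$ and $\cS$, and $x$ has a decomposition into more than $x_f$ members of the other class.

Put $k=x_f\ge2$, and let $p$ be the signed circuit that Corollary \ref{cor:p} gives for $f$. Then $x-p$ is a flow with value $k+1$ at $f$. Take a decomposition $\cD$ of $x-p$, and let $t_0,t_1,\dots,t_k$ be its members that contain $f$.

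For each $i$, the vector $p+t_i$ is a flow that vanishes at $f$; let $\cD_i$ be a decomposition of it. Replacing $t_i$ in $\cD$ by the members of $\cD_i$ gives a decomposition of $x$. Since $k+1\ge3$, any two of $t_0,\dots,t_k$ appear together in one of these decompositions. So they all belong to the same class, say $\cR$. The members of $\cD_0$ appear in a decomposition of $x$ together with $t_1$. Hence they belong to $\cR$ as well, and they avoid $f$.

Let $e\in\tau(t_0)$. Since $t_0\le x-p$ and $p_e\ge0$, we have $p_e=0$, and so $e$ lies in a member of $\cD_0$. In particular, $\cD_0$ is nonempty. Thus $x$ has a decomposition into more than $k$ members of $\cR$.

Suppose that some $s\in\cS$ avoids $f$. By Proposition \ref{pro:meet}, there is an element $e\in\tau(t_0)\cap\tau(s)$. As we have just seen, $p_e=0$, and $e$ lies in some member $r$ of $\cD_0$. Now $r$ and $s$ have different types, both contain $e$, and both avoid $f$. Proposition \ref{pro:two} gives $p_e+p_f\ge0$, whereas $p_e+p_f=-1$. This contradiction proves Claim 1.

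\claim{2} After interchanging $\cR$ and $\cS$ if necessary, every element of $E\setminus T$ lies in every member of $\cS$.

Otherwise, Claim 1 holds with opposite roles of the classes for two elements $f,f'\in E\setminus T$. Say that $f$ lies in every member of $\cS$, and $f'$ in every member of $\cR$. Every decomposition of $x$ into members of $\cR$ then has exactly $x_{f'}$ members. So Claim 1 for $f$ gives $x_{f'}>x_f$. By symmetry $x_f>x_{f'}$, which is impossible. Hence Claim 2 holds.

\claim{3} The only vector of $L(M)$ that vanishes on $T$ is the zero vector.

Suppose not. Then some signed circuit $u$ has its support in $E\setminus T$. Replacing $u$ by $-u$ if necessary, we may assume that $u_f=1$ for some $f$. By Theorem \ref{thm:grid}(b), there is a circuit $s\in\cS$ such that $\tau(s)$ is a single column. By Claim 2, the support of $u$ is contained in $s$. So $s+u$ is a flow with value $2$ at $f$, and any decomposition of it has at least two members.

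On $T$, the flow $s+u$ is the indicator vector of one column. Hence these members have disjoint sets of tight elements, all inside that column. But by Theorem \ref{thm:grid}(a), each of them contains a whole row or a whole column. As $n\ge2$, this is a contradiction, and Claim 3 follows.

\medskip
By Theorem \ref{thm:grid}(b), we may choose $r_1,\dots,r_m\in\cR$ and $s_1,\dots,s_n\in\cS$ such that $\tau(r_i)$ is the $i$th row and $\tau(s_j)$ is the $j$th column. The vectors $x$, $\sum_i r_i$ and $\sum_j s_j$ agree on $T$. By Claim 3,
\begin{equation}\label{eq:x}
x=r_1+\dots+r_m=s_1+\dots+s_n.
\end{equation}

\claim{4} The lattice $L(M)$ is generated by $r_1,\dots,r_m,s_1,\dots,s_n$.

By Theorem \ref{thm:grid}(a), every directed circuit agrees on $T$ with a sum of some of these vectors. By Claim 3, it is equal to that sum. The directed circuits generate $L(M)$, because for each $u\in L(M)$ the vector $u+kx$ is a flow when $k$ is large. This proves Claim 4.

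\claim{5} $T=E$.

Suppose that $f\in E\setminus T$, and let $p$ be the signed circuit that Corollary \ref{cor:p} gives for $f$. By Claim 4, we can write
\[
p=\sum_{i=1}^m\alpha_ir_i+\sum_{j=1}^n\beta_js_j
\]
with integer coefficients. By \eqref{eq:x}, we may subtract a constant from all the $\alpha_i$ and add it to all the $\beta_j$. So we may assume that $\min_i\alpha_i=0$. The entry of $p$ at the tight element $(i,j)$ is $\alpha_i+\beta_j$, and it is nonnegative. Taking $i$ with $\alpha_i=0$, we see that $\beta_j\ge0$ for all $j$. Hence $p$ is nonnegative, contrary to $p_f=-1$. So Claim 5 holds.

\medskip
By Claims 4 and 5, $E=[m]\times[n]$ and $L(M)$ consists of the integer matrices $(\alpha_i+\beta_j)$. Thus $M$ is $N_{m,n}$, with rows $r_i$ and columns $s_j$. The weights of the two decompositions in \eqref{eq:x} are the types of $\cR$ and $\cS$, and these are different. Therefore $\sum_iw(r_i)\ne\sum_jw(s_j)$, as required.
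\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main} and Theorem \ref{thm:conj}]
Let $F$ be the free abelian group on the set of directed circuits of $M$. For each GB-minor of the form $N_{m,n}$, the relation \eqref{eq:rel} also holds in $L(M)$, by Lemma \ref{lem:minor}. Let $F_0\subseteq F$ be the subgroup generated by the corresponding elements $\sum_ir_i-\sum_js_j$. Put $\Gamma=F/F_0$, and let $w$ send each directed circuit to its class.

By Theorem \ref{main}, $w$ is linear. So whenever $\sum_c\lambda_c\,c=0$ in $\Z^E$ with integers $\lambda_c$, we have $\sum_c\lambda_c\,w(c)=0$ in $\Gamma$. This says that the relation belongs to $F_0$, which proves (i).

Part (ii) is Theorem \ref{main} for the constant valuation $w=1$. Theorem \ref{thm:conj} is the case $\Gamma=\Z/2\Z$ of (ii).
\end{proof}

\section{Remarks}

Our argument uses neither Theorem \ref{thm:ST} nor Theorem \ref{thm:HSW}, and it does not use Seymour's decomposition of regular matroids. Theorem \ref{thm:HSW} is a special case of Theorem \ref{thm:conj}. So is Theorem \ref{thm:ST}, since minors of graphic matroids are graphic, and $N_{m,n}$ is graphic only when $K_{m,n}$ is planar, that is, when $\min\{m,n\}=2$.

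The case $\Gamma=\Z$ of Corollary \ref{cor:main}(ii) has an algebraic meaning. Let $B$ be a totally unimodular matrix whose columns generate a pointed cone. Let $M$ be the regular oriented matroid for which $L(M)$ is the set of integer vectors in the row space of $B$. The semigroup generated by the columns of $B$ is normal, and the primitive linear forms that define the facets of its cone are the directed circuits of $M$. By the Danilov--Stanley criterion (see \cite[Chapter 6]{BG}), the semigroup ring is Gorenstein if and only if all these forms take the value $1$ on some integer combination of the columns. Hence the ring is Gorenstein if and only if $M$ has no GB-minor $N_{m,n}$ with $m,n\ge2$ and $m\ne n$. This applies, for example, to the edge ring of any bipartite graph.

Heuer, Steiner and Wiederrecht \cite{HSW} also asked for the complexity of detecting an even directed circuit in a regular oriented matroid, and in particular an even directed bond in a digraph. Theorem \ref{thm:conj} identifies the obstructions but does not give a polynomial-time test for them, so we do not settle that question.

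\end{document}
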